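\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\A}{\mathcal{A}}

\title{A Midpoint Proof of Intrinsic Rank in CAT(0) Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ontaneda and Ricks showed that in a proper, geodesically complete $\CAT(0)$ space with the duality condition, the parallel set of a generic geodesic is a flat whose dimension depends only on the space.
We give a short proof.
One estimate on midpoints shows both that the triangles in a generic parallel set are flat and that its segments extend.
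A monotonicity argument in flat sectors shows that the dimension is constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $\CAT(0)$ space, and let $GX$ be its space of unit-speed geodesic lines.
The lines parallel to a given $v \in GX$ sweep out a convex set $P_v \subseteq X$, the \emph{parallel set} of $v$.
When $X$ is a Hadamard manifold of rank $k$ satisfying the duality condition of Chen and Eberlein \cite{ce}, the set $P_v$ is a $k$-flat for all $v$ in an open dense subset of $GX$ \cite[Theorem 2.2]{eh}.
Ontaneda and Ricks \cite{or} observed that openness can fail for singular spaces, and found the following substitute.

\begin{maintheorem}[Ontaneda--Ricks]
Suppose that the proper, geodesically complete $\CAT(0)$ space $X$ satisfies the duality condition.
Then for exactly one integer $k$ there exists a dense $G_\delta$ set $\A \subseteq GX$ all of whose members have parallel set isometric to $\R^k$.
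Furthermore, for every $v \in GX$ the set $P_v$ contains an isometric copy of $\R^k$.
\end{maintheorem}

The number $k$ is the \emph{intrinsic rank} of $X$.
The theorem is used in the recent work of Cavallucci, Lytchak, and Stadler on rank rigidity \cite{cls1}; see \cite[Section 4]{cls2}.
Our purpose is to prove it directly from textbook facts.

The proof in \cite{or} first shows that a generic cross section of a parallel set is homogeneous.
This takes a semicontinuity theorem for set-valued maps, a fiberwise Baire theorem, and a series of embedding lemmas.
A theorem of Geoghegan and Ontaneda \cite{go} then supplies a line in the cross section.
Tilting $v$ toward that line splits it off, and the theory of Clifford translations gives flatness.

The closest later argument is \cite[Lemmas 6 and 7]{cls2}.
It treats geometric actions that are minimal on $\bd X$, without geodesic completeness, and obtains a flat times a compact factor.
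Its generic points at infinity are continuity points of the asymptotic distance $d_\xi$ between rays, and we use the same notion.
It too first proves a homogeneity property, here cocompactness, and then splits off lines one at a time by tilting toward ideal points of the cross section.

We tilt toward an \emph{ordinary} point of the cross section instead, and let the tilted ray leave $P_v$ afterwards.
No line or ray has to be found beforehand, so homogeneity and the splitting off of lines both disappear from the proof.
The triangle inequality gives at once that each midsegment of a triangle in $P_v$ is exactly half as long as the base.
This step uses no isometries of $X$.
For recurrent $v$, the same estimate applied to a degenerate triangle extends segments inside $P_v$.
These two properties characterize Euclidean space.

It remains to compare the dimensions of two generic flats.
In \cite{cls2} this comes from minimality of the boundary action, which is not available here.
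We use a nearest point of a minimal subset of $\bd X$, which is seen at a constant angle from all of $X$.
Nearest pairs, and pairs whose angle the group cannot decrease, are familiar tools; see \cite{gs}, \cite[Lemma 23]{ricks-onedim}, \cite{stadler}, and \cite[Lemma 3]{cls2}.
The observation we add is that $d_\xi$ is constant along the open arc between such a pair.

\begin{remark}
The comparison of dimensions in \cite[Section 7.3, Step II]{or} produces a flat through an auxiliary geodesic $u \subset P_w$ and infers one through $w$.
As $u$ need not be parallel to $w$, that inference appears to need a further argument.
The proof below does not rely on it, or on any other result of \cite{or,cls1,cls2}.
\end{remark}

\section{Preliminaries}

Throughout, $X$ is a proper $\CAT(0)$ space with more than one point.
It is \emph{geodesically complete}: every segment, and hence every ray, lies on a geodesic $\R \to X$.
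We give $GX$ the topology of locally uniform convergence, which is completely metrizable, and write $(g^t v)(s) = v(s+t)$.
The boundary $\bd X$ carries the cone topology, which is compact and metrizable.
The facts in this section are standard; see \cite[Chapters II.1--3, II.8, II.9]{bh}.

Write $m(x,y)$ for the midpoint of $[x,y]$.
For $\xi \in \bd X$ and $t \ge 0$, write $x + t\xi$ for the point at distance $t$ along the ray from $x$ to $\xi$.
It depends continuously on $(x,t,\xi)$.
The distance between two affinely parametrized segments is a convex function.
In particular,
\begin{equation}\label{eq:mid}
d\big(m(x,y), m(z,y)\big) \le \tfrac12 d(x,z),
\end{equation}
and $d(x+t\xi, y+t\xi)$ is nonincreasing in $t$.
Following \cite{leeb}, we consider the pseudometric
\[
d_\xi(x,y) = \lim_{t \to \infty} d(x+t\xi, y+t\xi) = \inf_{t \ge 0} d(x+t\xi, y+t\xi) \le d(x,y).
\]

Two geodesics are \emph{parallel} if their distance is bounded, or equivalently constant.
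Let $v \in GX$ and $\xi = v(\infty)$.
The set $P_v$ is closed and convex.
It splits as $C_v \times \R$, with $x \mapsto x + t\xi$ acting by translation in the second factor.
So for $x,y \in P_v$ and $t \ge 0$,
\begin{equation}\label{eq:product}
d_\xi(x,y) = d(x+t\xi, y+t\xi) = d(x,y), \qquad m(x, y+2t\xi) = m(x,y) + t\xi.
\end{equation}

We need three facts about angles at infinity.
\begin{itemize}
\item[(A1)]
The metric $\angle(\xi,\eta) = \sup_x \angle_x(\xi,\eta)$ is lower semicontinuous on $\bd X \times \bd X$, and $\angle(\xi,\eta) = \lim_{t \to \infty} \angle_{x+t\xi}(\xi,\eta)$ for every $x$ \cite[II.9.5, II.9.8]{bh}.
\item[(A2)]
If $\angle_x(\xi,\eta) = \angle(\xi,\eta) < \pi$, then the rays from $x$ to $\xi$ and $\eta$ bound a convex flat sector of that angle \cite[II.9.9]{bh}.
\item[(A3)]
A Busemann function $b$ of $\eta$ is convex, and the right derivative of $t \mapsto b(x+t\xi)$ at $0$ is $-\cos\angle_x(\xi,\eta)$ (first variation).
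If $\eta_n \to \eta$, then the Busemann functions of $\eta_n$ converge locally uniformly to $b$, up to additive constants.
\end{itemize}

\section{Duality and Recurrence}

Put $\Gamma = \Isom(X)$.
The \emph{duality condition} asks that for each $v \in GX$ there be $\gamma_n \in \Gamma$ with $\gamma_n x \to v(\infty)$ and $\gamma_n^{-1} x \to v(-\infty)$ for all $x \in X$.
We assume it from now on.
Call $v$ \emph{recurrent} if $\gamma_n g^{t_n} v \to v$ for some $\gamma_n \in \Gamma$ and $t_n \to \infty$.
We quote two basic consequences of the duality condition.
\begin{itemize}
\item[(D1)]
The recurrent geodesics are a dense $G_\delta$ subset of $GX$ \cite[III.1.4, III.1.5]{ballmann}.
\item[(D2)]
Orbit closures in $\bd X$ are minimal: if $\eta \in \overline{\Gamma\xi}$, then $\xi \in \overline{\Gamma\eta}$ \cite[III.1.9]{ballmann}.
\end{itemize}

The first lemma is the usual limiting construction along a recurrent geodesic; compare \cite[Section 6]{ricks-mixing} and \cite[Section 3]{or}.

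\begin{lemma}\label{lem:recurrent}
Suppose $\gamma_n g^{t_n} v \to v$ with $t_n \to \infty$, and let $\xi = v(\infty)$.
\begin{enumerate}
\item
If $x \in X$ and $d(q_n, v(2t_n))$ is bounded, then the sequence $\gamma_n m(x,q_n)$ is bounded and accumulates only in $P_v$.
\item
Along a subsequence, the maps $x \mapsto \gamma_n(x+t_n\xi)$ converge to a map $\alpha \colon X \to P_v$ with $d(\alpha x, \alpha y) = d_\xi(x,y)$.
It restricts to an isometry of $P_v$ onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Parametrize $[x,q_n]$ affinely by $\sigma_n \colon [-t_n,t_n] \to X$.
The speed of $\sigma_n$ tends to $1$, and by convexity $d(\sigma_n(s), v(t_n+s))$ is bounded independently of $n$ and $s$.
By Arzel\`a--Ascoli, every subsequence of $\gamma_n\sigma_n$ subconverges to a geodesic at bounded distance from $v$.
Now evaluate at $s = 0$.

(2) The maps are $1$-Lipschitz and their values at $v(0)$ tend to $v(0)$.
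So they subconverge to a map $\alpha$ fixing $v(0)$, and $d(\alpha x,\alpha y) = d_\xi(x,y)$ by the definition of $d_\xi$.
Part (1) with $q_n = x + 2t_n\xi$ gives $\alpha x \in P_v$.
By \eqref{eq:product}, $\alpha$ maps each closed ball of $P_v$ about $v(0)$ isometrically into itself.
An isometric self-embedding of a compact metric space is onto \cite[Theorem 1.6.14]{bbi}, so $\alpha(P_v) = P_v$.
\end{proof}

The second lemma is a form of the $\pi$-convergence theorem of Papasoglu and Swenson \cite[Lemma 19]{ps}.
We prove the case we need.

\begin{lemma}\label{lem:angle}
For all $\xi,\eta \in \bd X$ and $x \in X$, there is $\eta' \in \overline{\Gamma\eta}$ with $\angle(\xi,\eta') \le \angle_x(\xi,\eta)$.
\end{lemma}

\begin{proof}
Take $v \in GX$ with $v(0) = x$ and $v(\infty) = \xi$.
Take $\gamma_n$ from the duality condition for $v$, and pass to a subsequence so that $\gamma_n\eta \to \eta'$.
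Let $b, b'$ be Busemann functions of $\eta,\eta'$.
Let $\sigma_n \colon [0,\ell_n] \to X$ be the unit-speed segment from $\gamma_n^{-1}x$ to $x$.
Then $\sigma_n(\ell_n - 1) \to v(-1)$, and $\gamma_n\sigma_n(t) \to v(t)$ for each $t \ge 0$.
For fixed $0 \le s < t$ and large $n$, convexity gives
\[
\frac{b(\sigma_n(t)) - b(\sigma_n(s))}{t-s} \le b(x) - b(\sigma_n(\ell_n-1)).
\]
Since $b \circ \gamma_n^{-1}$ is a Busemann function of $\gamma_n\eta$, (A3) yields in the limit
\[
\frac{b'(v(t)) - b'(v(s))}{t-s} \le b(v(0)) - b(v(-1)) \le -\cos\angle_x(\xi,\eta).
\]
Letting $t \downarrow s$, we get $\angle_{v(s)}(\xi,\eta') \le \angle_x(\xi,\eta)$.
Let $s \to \infty$ and apply (A1).
\end{proof}

\section{Continuity Points}

This section makes no use of the duality condition.
As in \cite[Section 4.1]{cls2}, call $\xi \in \bd X$ a \emph{continuity point} if $d_{\xi_n}(x,y) \to d_\xi(x,y)$ for all $x,y \in X$ whenever $\xi_n \to \xi$.

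\begin{lemma}\label{lem:generic}
The geodesics $v$ for which $v(\infty)$ is a continuity point are a dense $G_\delta$ subset of $GX$.
\end{lemma}

\begin{proof}
For fixed $x,y$, the function $\xi \mapsto d_\xi(x,y)$ is a pointwise limit of a sequence of continuous functions.
By Baire's theorem \cite[Theorem 7.3]{oxtoby}, its points of continuity form a dense $G_\delta$ set.
Since $|d_\xi(x,y) - d_\xi(x',y')| \le d(x,x') + d(y,y')$ for all $\xi$, it is enough to test a countable dense set of pairs.
So the continuity points are a dense $G_\delta$ subset of $\bd X$.

Dense $G_\delta$ sets pull back to dense $G_\delta$ sets under continuous open maps, so it remains to see that $v \mapsto v(\infty)$ is open.
Given $v$, $T > 0$, and $\zeta \in \bd X$, choose $w \in GX$ with $w(t-T) = v(-T) + t\zeta$ for $t \ge 0$.
Then $w(\infty) = \zeta$, and $w \to v$ uniformly on $[-T,T]$ as $\zeta \to v(\infty)$.
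\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}[Tilting Lemma]\label{lem:tilt}
Suppose $\xi = v(\infty)$ is a continuity point.
Let $x,y,z \in P_v$, let $t_n \to \infty$, and put $p_n = y + 2t_n\xi$.
Then there are points $q_n \in X$ with
\[
d(p_n,q_n) \le d(x,z)
\qquad\text{and}\qquad
\liminf_{n \to \infty} d\big(m(x,p_n), m(z,q_n)\big) \ge d(x,z).
\]
\end{lemma}

\begin{proof}
Extend $[x,p_n]$ to a ray in $X$, so that $p_n = x + 2s_n\xi_n$ for some $s_n \ge 0$ and $\xi_n \in \bd X$.
Since $p_n \to \xi$, we have $\xi_n \to \xi$.
Put $q_n = z + 2s_n\xi_n$.
Then $d(p_n,q_n) \le d(x,z)$, and the distance between the two midpoints is
\[
d(x+s_n\xi_n, z+s_n\xi_n) \ge d_{\xi_n}(x,z) \longrightarrow d_\xi(x,z) = d(x,z). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:midsegment}
If $v(\infty)$ is a continuity point, then \eqref{eq:mid} is an equality for all $x,y,z \in P_v$.
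\end{corollary}

\begin{proof}
With $p_n, q_n$ as in Lemma~\ref{lem:tilt}, \eqref{eq:product} and \eqref{eq:mid} give
\begin{align*}
d\big(m(x,p_n), m(z,q_n)\big)
&\le d\big(m(x,p_n), m(z,p_n)\big) + d\big(m(z,p_n), m(z,q_n)\big) \\
&\le d\big(m(x,y), m(z,y)\big) + \tfrac12 d(x,z).
\end{align*}
The left side has lower limit at least $d(x,z)$.
\end{proof}

The next lemma will be used to compare dimensions.
Put
\[
W_\xi = \{\zeta \in \bd X \mid d_\zeta = d_\xi\}.
\]
This set plays the role of the open Weyl chamber of $\xi$.

\begin{lemma}\label{lem:sector}
Let $\xi$ be a continuity point and $\eta \in \bd X$.
If $\angle_x(\xi,\eta) = \angle(\xi,\eta)$ for every $x \in X$, then $\eta \in \overline{W_\xi}$.
\end{lemma}

\begin{proof}
Let $\delta = \angle(\xi,\eta)$.
If $\delta = 0$, then $\eta = \xi$.
If $\delta = \pi$, then every point lies on a geodesic from $\eta$ to $\xi$.
These geodesics are parallel, so $d_\eta = d = d_\xi$.

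Otherwise, let $S \subset \R^2$ be the convex cone spanned by unit vectors $e,f$ at angle $\delta$.
By (A2), each $x \in X$ gives an isometric embedding $i_x \colon S \to X$ with $i_x(te) = x+t\xi$ and $i_x(tf) = x+t\eta$.
Parallel rays of $S$ have asymptotic images, so for $p \in S$ and $t \ge 0$,
\[
i_x(p+te) = i_x(p) + t\xi, \qquad i_x(p+tf) = i_x(p) + t\eta.
\]
Hence, for any $x,y \in X$, the function $D(p) = d(i_x(p), i_y(p))$ satisfies $D(p+q) \le D(p)$ for all $p,q \in S$.
In particular $D$ is bounded.
So for a unit vector $u \in S$, the endpoint $\zeta(u)$ of the ray $t \mapsto i_x(tu)$ does not depend on $x$.
It is continuous in $u$, with $\zeta(e) = \xi$ and $\zeta(f) = \eta$.

Let $u$ be interior to $S$.
For each $p \in S$ we have $tu \in p + S$ for large $t$, so
\[
d_{\zeta(u)}(x,y) = \lim_{t \to \infty} D(tu) = \inf_S D.
\]
Thus $d_{\zeta(u)}$ is the same for all interior $u$.
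Letting $u \to e$ and using continuity at $\xi$, we see that it equals $d_\xi$.
Letting $u \to f$ gives $\eta \in \overline{W_\xi}$.
\end{proof}

\section{Intrinsic Rank}

Let $\A$ be the set of recurrent $v \in GX$ such that $v(\infty)$ is a continuity point.
By (D1) and Lemma~\ref{lem:generic}, it is a dense $G_\delta$ subset of $GX$.

\subsection{Generic parallel sets are Euclidean}

The following is a version of a classical metric characterization of inner product spaces; see \cite{blumenthal}.

\begin{lemma}\label{lem:euclid}
A proper, geodesically complete $\CAT(0)$ space $Y$ in which \eqref{eq:mid} is always an equality is isometric to some $\R^k$.
\end{lemma}

\begin{proof}
Halving $[y,x]$ and $[y,z]$ repeatedly shows that $\angle_y(x,z)$ equals its comparison angle.
So the Euclidean law of cosines holds in $Y$.
For a geodesic $c$ and a point $z$, this law at the vertex $c(s)$ shows that $d(z,c(t))^2 - t^2$ is affine in $t \ge s$.
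As $s$ is arbitrary, it is affine on $\R$.
Fix $o \in Y$.
It follows that the symmetric function
\[
\langle x,z \rangle = \tfrac12\big(d(o,x)^2 + d(o,z)^2 - d(x,z)^2\big)
\]
is affine in $x$ along every geodesic.

Define $J \colon Y \to \R^Y$ by $Jx = \langle x,\cdot\,\rangle$.
Any two points of $Y$ lie on a geodesic, so $J(Y)$ contains the line through any two of its points.
It also contains $Jo = 0$, so it is a linear subspace.
The formula $(Jx,Jz) = (Jx)(z) = (Jz)(x)$ defines a symmetric bilinear form on it, and $(Jx-Jz, Jx-Jz) = d(x,z)^2$.
Thus $J$ is an isometry onto an inner product space, which is finite dimensional because $Y$ is proper.
\end{proof}

\begin{theorem}\label{thm:flat}
For every $v \in \A$, the set $P_v$ is isometric to a Euclidean space.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:midsegment} and Lemma~\ref{lem:euclid}, we need only show that $P_v$ is geodesically complete.
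Take $\gamma_n$, $t_n$, and $\alpha$ as in Lemma~\ref{lem:recurrent}.
Let $x \ne y$ be points of $P_v$, and put $x' = m(x,y)$.
Apply the Tilting Lemma with $z = y$.
By \eqref{eq:product},
\[
\gamma_n m(x,p_n) \to \alpha x' \qquad\text{and}\qquad \gamma_n m(y,p_n) \to \alpha y.
\]
The points $q_n$ stay at bounded distance from $v(2t_n)$.
So by Lemma~\ref{lem:recurrent}, a subsequence of $\gamma_n m(y,q_n)$ converges to $\alpha y'$ for some $y' \in P_v$.
Since $\alpha$ is isometric on $P_v$, the Tilting Lemma and \eqref{eq:mid} give
\[
d(x',y') \ge d(x,y) \qquad\text{and}\qquad d(y,y') \le \tfrac12 d(x,y) = d(x',y).
\]
Therefore $y$ is the midpoint of $[x',y']$.
The segments $[x,y]$ and $[x',y']$ overlap in $[x',y]$, so their union is locally geodesic, and hence is a segment.
Thus any segment of $P_v$ can be prolonged in $P_v$, at either end, by half its length.
Repeating this extends it to a geodesic of $P_v$.
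\end{proof}

\subsection{The dimension is constant}

\begin{lemma}\label{lem:dense}
If $\xi$ is a continuity point, then $\Gamma W_\xi$ is dense in $\bd X$.
\end{lemma}

\begin{proof}
Let $\omega \in \bd X$.
By (A1), the function $\angle(\xi,\cdot)$ attains its minimum on the compact set $\overline{\Gamma\omega}$, say at $\eta$.
For each $x \in X$, Lemma~\ref{lem:angle} gives $\eta' \in \overline{\Gamma\eta} \subseteq \overline{\Gamma\omega}$ with
\[
\angle(\xi,\eta) \le \angle(\xi,\eta') \le \angle_x(\xi,\eta) \le \angle(\xi,\eta).
\]
So $\eta \in \overline{W_\xi}$ by Lemma~\ref{lem:sector}.
By (D2), $\omega \in \overline{\Gamma\eta} \subseteq \overline{\Gamma W_\xi}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $v,w \in \A$ and $\xi = v(\infty)$.
By Theorem~\ref{thm:flat} we may identify $P_v$ with some $\R^k$.
Lemma~\ref{lem:recurrent} then gives a map $\alpha \colon X \to \R^k$ with $|\alpha x - \alpha y| = d_\xi(x,y)$.
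By Lemma~\ref{lem:dense}, there are $h_n \in \Gamma$ and $\zeta_n \in W_\xi$ with $h_n^{-1}\zeta_n \to w(\infty)$.
Since $w(\infty)$ is a continuity point, for $x,y \in P_w$ we have
\[
|\alpha h_n x - \alpha h_n y| = d_{\zeta_n}(h_n x, h_n y) = d_{h_n^{-1}\zeta_n}(x,y) \longrightarrow d_{w(\infty)}(x,y) = d(x,y).
\]
So the $1$-Lipschitz maps $x \mapsto \alpha h_n x - \alpha h_n w(0)$ subconverge to an isometric embedding $P_w \to \R^k$.
Hence $\dim P_w \le \dim P_v$, and equality holds by symmetry.
One value of $k$ therefore serves for all of $\A$.
No other value can serve for a dense $G_\delta$ set, because any such set meets $\A$.

Finally, let $v \in GX$ be arbitrary.
Choose $v_n \in \A$ with $v_n \to v$, and isometries $f_n \colon \R^k \to P_{v_n}$ with $f_n(te_1) = v_n(t)$.
By Arzel\`a--Ascoli, they subconverge to an isometric embedding $f \colon \R^k \to X$ with $f(te_1) = v(t)$.
Its image is a union of geodesics parallel to $v$, so it lies in $P_v$.
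\end{proof}

\begin{thebibliography}{99}

\bibitem{ballmann}
W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{blumenthal}
L. M. Blumenthal, \emph{Theory and applications of distance geometry}, Clarendon Press, 1953.

\bibitem{bh}
M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{bbi}
D. Burago, Yu. Burago, and S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{cls1}
N. Cavallucci, A. Lytchak, and S. Stadler, \emph{Rank rigidity for Hadamard spaces}, arXiv:2612.31289 (2026).

\bibitem{cls2}
N. Cavallucci, A. Lytchak, and S. Stadler, \emph{Rank rigidity at infinity}, arXiv:2612.35211 (2026).

\bibitem{ce}
S.-S. Chen and P. Eberlein, \emph{Isometry groups of simply connected manifolds of nonpositive curvature}, Illinois J. Math. \textbf{24} (1980), 73--103.

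\bibitem{eh}
P. Eberlein and J. Heber, \emph{A differential geometric characterization of symmetric spaces of higher rank}, Publ. Math. IH\'ES \textbf{71} (1990), 33--44.

\bibitem{go}
R. Geoghegan and P. Ontaneda, \emph{Boundaries of cocompact proper CAT(0) spaces}, Topology \textbf{46} (2007), 129--137.

\bibitem{gs}
D. P. Guralnik and E. L. Swenson, \emph{A `transversal' for minimal invariant sets in the boundary of a CAT(0) group}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3069--3095.

\bibitem{leeb}
B. Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften 326, 2000.

\bibitem{or}
P. Ontaneda and R. Ricks, \emph{Intrinsic rank in CAT(0) spaces}, arXiv:2205.04377 (2022).

\bibitem{oxtoby}
J. C. Oxtoby, \emph{Measure and category}, 2nd ed., Springer, 1980.

\bibitem{ps}
P. Papasoglu and E. Swenson, \emph{Boundaries and JSJ decompositions of CAT(0)-groups}, Geom. Funct. Anal. \textbf{19} (2009), 558--590.

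\bibitem{ricks-mixing}
R. Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces}, arXiv:1410.3921 (2014).

\bibitem{ricks-onedim}
R. Ricks, \emph{A rank rigidity result for CAT(0) spaces with one-dimensional Tits boundaries}, arXiv:1806.00147 (2018).

\bibitem{stadler}
S. Stadler, \emph{CAT(0) spaces of higher rank II}, Invent. Math. \textbf{235} (2024), 709--743.

\end{thebibliography}

\end{document}
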